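\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{prop*}{Proposition}
\newtheorem*{question*}{Question}

\newcommand{\BH}{\mathbb H}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\CC}{CC}

\title{Path components of the space of framed hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call the path component of $\BH^n$ in the space of framed hyperbolic $n$-manifolds the principal component. We prove that for $n\geq3$ the fundamental group can change along a path only inside the principal component. In every other path component, each path is a continuous family of discrete and faithful representations of one group, and that group is quasiconformally rigid. In dimension three, we show that a generic infinite volume manifold is Mostow rigid and that its framings form a dense path component. We also show that the principal component is a complete analytic set, so that no Borel invariant classifies the path components.
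\end{abstract}

\section{Introduction}

This paper concerns the path components of the space $\HH^n$ of framed complete oriented hyperbolic $n$-manifolds, with the geometric topology. We identify $\HH^n$ with the space $\DD^n$ of Kleinian groups, meaning torsion free discrete subgroups of $\Isom^+(\BH^n)$, with the Chabauty topology. The superscript is dropped when $n=3$. The framings of one manifold $M$ form a path connected set $\ell(M)$, the \textit{leaf} of $M$.

Zevenbergen \cite{Z1} proved that the infinite volume manifolds form a connected component $\HH_\infty$ of $\HH$, and that this component is not path connected. Two kinds of path component appear in his work. The first is the path component of $\BH^3$. In any dimension we call this the \textit{principal component}, and we call its members \textit{principal}. It is dense in $\HH_\infty$, and along its paths free factors appear, cusps change rank, and tame manifolds converge to wild ones. The second kind consists of the leaves of certain highly symmetric manifolds of infinite type.

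These examples raise three questions. Where else can the fundamental group change along a path? What does a typical path component look like? Is there a criterion for being principal? We answer all three. The answer to the first holds for arbitrary Kleinian groups in every dimension $n\geq3$.

\begin{introtheorem}\label{thmA}
Let $n\geq3$, and let $(\Gamma_t)_{t\in[0,1]}$ be a path in $\DD^n$ outside the principal component.
\begin{enumerate}
\item There are isomorphisms $\rho_t:\Gamma_0\to\Gamma_t$, with $\rho_0$ the identity, such that $t\mapsto\rho_t(\gamma)$ is continuous for every $\gamma\in\Gamma_0$.
\item Each $\Gamma_t$ acts conservatively on the sphere at infinity. Consequently, if $\rho_t$ is induced by a quasiconformal homeomorphism, then it is conjugation by an isometry.
\end{enumerate}
\end{introtheorem}

So the principal component is the only path component containing two manifolds that are not homotopy equivalent. We call a path satisfying (1) a \textit{deformation}. Equivalently, it is a path of discrete and faithful representations in the topology of strong convergence. A Kleinian group, or its quotient manifold, is \textit{rigid} if each of its discrete and faithful representations is conjugation by an isometry.

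\begin{introcor}\label{corB}
For $n\geq3$, two points of $\DD^n$ lie in the same path component if and only if both are principal or they are joined by a deformation. The path component of a rigid manifold $M$ is either $\ell(M)$ or the principal component.
\end{introcor}

Here is the idea of the proof. Along a path, each group element can be followed until it leaves for infinity \cite{Z1}. If some element of $\Gamma_0$ does leave, consider the subgroup $K$ of elements that never do. Running forward along one path of subgroups and backward along another joins $\Gamma_0$ to $K$. Moreover, $K$ has elementary intersection with its conjugates by the other elements of $\Gamma_0$. The following statement, proved in Section~\ref{sec-exits}, then shows that $K$ is principal.

\begin{prop*}
Let $n\geq3$ and let $K$ be a proper subgroup of $\Gamma\in\DD^n$. Suppose that $K\cap uKu^{-1}$ is elementary for all $u\in\Gamma\setminus K$. Then the injectivity radius tends to infinity along some path in $\BH^n/K$.
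\end{prop*}

The remaining results are in dimension three. Although the principal component is dense, it is not the typical one.

\begin{introtheorem}\label{thmC}
For a comeager set of $(M,f)\in\HH_\infty$, the manifold $M$ is rigid and $\ell(M)$ is a dense path component of $\HH_\infty$. Every path component of $\HH_\infty$ is meager, there are continuum many of them, and no nonempty open subset of $\HH_\infty$ is locally connected.
\end{introtheorem}

The third question has a negative answer in a precise sense.

\begin{introtheorem}\label{thmD}
The principal component is a complete analytic subset of $\HH_\infty$. In particular it is not a Borel set, and the path components of $\HH_\infty$ are not the fibers of any Borel map to a Polish space.
\end{introtheorem}

To prove this we associate to each tree $T$ on $\N$ a rigid manifold $M_T$, which is principal exactly when $T$ has an infinite branch.

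One possibility is left open by Theorem~\ref{thmA}. A nonprincipal path component could contain a nontrivial deformation, necessarily not a quasiconformal one. We do not know whether this happens in dimension three.

\begin{question*}
Is every nonprincipal path component of $\HH_\infty$ a single leaf?
\end{question*}

In dimension two there is only one path component, by work of Warakkagun \cite{War}. Paths in $\DD^n$ are studied further in \cite{Z2}, using combination theorems and a technique called chromatography. Lemma~\ref{lem-subpath} below, which separates a path into smaller ones, should be compared with that technique, and we claim no novelty for it. The pigeonhole argument in Proposition~\ref{prop-exit} is related to the study of discrete extensions in \cite[Section 4.3]{Z1}. From the same section we borrow two ideas: the use of Thurston's compactness theorem along a path, and the skinning argument for rigidity, which is credited there to Cremaschi and Yarmola. Bergfalk and Smythe \cite{BS} study the descriptive complexity of other classification problems for Kleinian groups.

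Section~\ref{sec-background} collects background. Section~\ref{sec-paths} proves Theorem~\ref{thmA} and Corollary~\ref{corB}. Section~\ref{sec-comps} determines the path components of a class of rigid manifolds and uses them to prove Theorems~\ref{thmC} and~\ref{thmD}.

\section{Background}\label{sec-background}

Throughout, $n\geq3$, $G=\Isom^+(\BH^n)$, and $O\in\BH^n$ is a fixed basepoint. General references are \cite{BP} and \cite{MT}.

\subsection{Kleinian groups and the geometric topology}

A sequence $\Gamma_j$ converges to $\Gamma$ in $\DD^n$ if each element of $\Gamma$ is a limit of elements $\gamma_j\in\Gamma_j$, and every accumulation point of such a sequence lies in $\Gamma$. Leaves correspond to $G$-conjugacy classes. The space $\DD^n$ is Polish, being a $G_\delta$ in the compact metrizable space of closed subgroups of $G$. Its subset $\HH_\infty$ is closed when $n=3$, and so is Polish too. For $y\in\BH^n$ put
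\[\delta_\Gamma(y)=\inf\{d(y,\gamma y)\;|\;1\neq\gamma\in\Gamma\}.\]
This is twice the injectivity radius, and we also regard it as a function on $\BH^n/\Gamma$. We have $\Gamma_j\to\{1\}$ if and only if $\delta_{\Gamma_j}(O)\to\infty$.

A Kleinian group is \textbf{elementary} if it fixes a point at infinity, or equivalently if it is virtually abelian. Every nontrivial element of a Kleinian group lies in a unique maximal elementary subgroup $E$. Either $E$ is generated by a loxodromic, or it consists of parabolics with a common fixed point. Distinct maximal elementary subgroups have no fixed point in common. For each $R$, the set $\{\delta_E\leq R\}$ lies in a closed tube about the axis of $E$ in the first case, and in a closed horoball at the fixed point in the second.

\begin{lemma}\label{lem-conj}
Let $L$ be a nonelementary Kleinian group, and let $\rho_j:L\to G$ be homomorphisms converging pointwise to the inclusion. If $g_j\in\Isom(\BH^n)$ and $g_j^{-1}\rho_j(a)g_j$ is bounded for each $a\in L$, then $g_j$ is bounded.
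\end{lemma}

\begin{proof}
Otherwise a subsequence of $g_jO$ converges to a point $\xi$ at infinity. Since $\rho_j(a)\to a$ and $\rho_j(a)$ moves $g_jO$ a bounded distance, every $a\in L$ fixes $\xi$.
\end{proof}

\begin{defn}
An \textbf{exit} for $\Gamma$ is a path $c:[0,\infty)\to\BH^n$ with $\delta_\Gamma(c(s))\to\infty$ as $s\to\infty$.
\end{defn}

A measurable subset $W$ of the sphere at infinity is \textbf{wandering} if $W\cap\gamma W$ is null for all $\gamma\neq1$ in $\Gamma$. The action is \textbf{conservative} if every wandering set is null. Sullivan \cite{Sul} proved that in this case every quasiconformal homeomorphism conjugating $\Gamma$ into $G$ is a M\"obius transformation.

\begin{lemma}\label{lem-wandering}
A group with an exit is principal. A group whose action is not conservative has an exit. In particular this holds for elementary groups, and for all groups with nonempty domain of discontinuity.
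\end{lemma}

\begin{proof}
Given an exit $c$, choose a path $g_s\in G$ with $g_sO=c(s)$. Then $g_s^{-1}\Gamma g_s\to\{1\}$, so $\Gamma$ is principal.

Let $W$ be a wandering set of positive measure, and let $\omega_y$ be the visual probability measure from $y$. By Fatou's theorem, $\omega_y(W)\to1$ along some geodesic ray. If $\gamma\neq1$ moves $y$ a distance $r$, then
\[\omega_y(W)\leq 1-\omega_y(\gamma W)=1-\omega_{\gamma^{-1}y}(W)\leq e^{(n-1)r}\big(1-\omega_y(W)\big).\]
So this ray is an exit.
\end{proof}

\subsection{Following elements along a path}

Let $(\Gamma_t)_{t\in I}$ be a path in $\DD^n$, where $I$ is a compact interval. A \textbf{track} is a continuous map $t\mapsto\gamma_t\in\Gamma_t$ defined on a maximal subinterval of $I$, which we call its \textbf{lifetime}. The next lemma is from \cite[Section 4.2]{Z1}. We recall the proof, which does not depend on the dimension.

\begin{lemma}\label{lem-tracks}
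Every $\gamma\in\Gamma_s$ lies on a unique track. Its lifetime is open in $I$, and $\gamma_t$ diverges in $G$ as $t$ approaches an endpoint that is not in the lifetime. If $t_j\to s$ and $\gamma^j\in\Gamma_{t_j}$ converges to $\gamma$, then $\gamma^j=\gamma_{t_j}$ for large $j$.
\end{lemma}

\begin{proof}
The set $\mathcal E=\{(t,\gamma)\;|\;\gamma\in\Gamma_t\}$ is closed in $I\times G$. Since $G$ has no small subgroups and $\Gamma_s$ is discrete, some neighborhood of $1$ contains no nontrivial element of $\Gamma_t$ for all $t$ near $s$. Hence each sufficiently small neighborhood of $\gamma\in\Gamma_s$ contains exactly one element of $\Gamma_t$ for $t$ near $s$. Thus $\mathcal E\to I$ is a local homeomorphism, and the components of $\mathcal E$ are the graphs of the tracks. Divergence follows because $\mathcal E$ is closed.
\end{proof}

By uniqueness, the tracks defined on a given subinterval $J$ form a group under pointwise multiplication, and evaluation at any $t\in J$ embeds this group in $\Gamma_t$. In particular, a path is a deformation exactly when every track has lifetime $I$.

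\subsection{Blocks and skinning maps}\label{sec-blocks}

A \textbf{block} is a compact connected orientable hyperbolic $3$-manifold $B$ with nonempty totally geodesic boundary. Blocks are acylindrical with incompressible boundary. We use the following facts about $H=\pi_1B$.

\begin{enumerate}[(B1)]
\item Every sequence of discrete and faithful representations of $H$ has a subsequence that converges, after conjugation, to a discrete and faithful representation (Thurston \cite{Thu}).
\item If $\rho$ is discrete and faithful, every compact core of $\BH^3/\rho(H)$ is homeomorphic to $B$ by a homeomorphism inducing $\rho$ (Johannson \cite{Joh}). If $\rho(H)$ is also convex cocompact, then $\rho$ is induced by a quasiconformal homeomorphism of the sphere, possibly orientation reversing (Marden \cite{Mar}).
\item The representations induced by orientation preserving quasiconformal maps are parameterized, up to conjugacy, by their conformal boundaries $x\in\TT(\partial B)$. Each boundary subgroup is quasi-Fuchsian, and one of its two invariant disks covers a component of the conformal boundary. The quotients of the other disks define the skinning map $\sigma_B:\TT(\partial B)\to\TT(\overline{\partial B})$. There are constants $c_B<1$ and $D_B<\infty$ with
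\[d(\sigma_B(x),\sigma_B(x'))\leq\min\{c_B\,d(x,x'),\,D_B\},\]
by McMullen's contraction theorem \cite{McM} and Thurston's bounded image theorem (see \cite{Kent}). Here $d$ is the maximum of the Teichm\"uller distances over the boundary components.
\item Every finitely generated subgroup of $H$ is separable, by Agol's theorem \cite{Agol13} applied to the double of $B$.
\end{enumerate}

\section{Paths}\label{sec-paths}

\subsection{Paths of subgroups}

Fix a path $(\Gamma_t)_{t\in[0,1]}$ in $\DD^n$.

\begin{lemma}\label{lem-subpath}
Let $\mathcal S$ be a set of tracks, and let $\Lambda_t$ be the set of values at $t$ of those tracks in $\mathcal S$ that are defined at $t$. If every $\Lambda_t$ is a group, then $(\Lambda_t)$ is a path in $\DD^n$.
\end{lemma}

\begin{proof}
Let $t_j\to t$. An element of $\Lambda_t$ is the limit of the values of its track at the times $t_j$, and these lie in $\Lambda_{t_j}$. Conversely, suppose that $\gamma^j\in\Lambda_{t_j}$ converges to $\gamma$ along a subsequence. Then $\gamma\in\Gamma_t$, and by Lemma~\ref{lem-tracks} the track of $\gamma$ passes through some $\gamma^j$. So that track belongs to $\mathcal S$, and $\gamma\in\Lambda_t$.
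\end{proof}

Let $K\leq\Gamma_0$ be the subgroup of elements whose lifetime is all of $[0,1]$. We call these the \textbf{survivors}.

\begin{lemma}\label{lem-join}
The groups $\Gamma_0$ and $K$ lie in the same path component.
\end{lemma}

\begin{proof}
Let $K_1\leq\Gamma_1$ be the group of values of the survivors at time $1$. Applying Lemma~\ref{lem-subpath} to the tracks defined at $0$ gives a path from $\Gamma_0$ to $K_1$. Applying it to the tracks defined at both $0$ and $1$ gives a path from $K$ to $K_1$.
\end{proof}

\begin{lemma}\label{lem-malnormal}
If $u\in\Gamma_0\setminus K$, then $K\cap uKu^{-1}$ is elementary.
\end{lemma}

\begin{proof}
The lifetime of $u$ is $[0,\tau)$ for some $\tau\leq1$, and $u_t$ diverges as $t\to\tau$. Let $L=K\cap uKu^{-1}$. For $a\in L$ and $t<\tau$ we have
\[u_t^{-1}a_tu_t=(u^{-1}au)_t.\]
The right side is bounded, since $u^{-1}au$ is a survivor. By Lemma~\ref{lem-conj}, the group $L_\tau=\{a_\tau\;|\;a\in L\}$ must be elementary. As $L\cong L_\tau$, the group $L$ is virtually abelian and hence elementary.
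\end{proof}

\subsection{Constructing exits}\label{sec-exits}

\begin{prop}\label{prop-exit}
Let $K$ be a proper subgroup of $\Gamma\in\DD^n$ such that $K\cap uKu^{-1}$ is elementary for all $u\in\Gamma\setminus K$. Then $K$ has an exit.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-wandering} we may assume that $K$ is nonelementary. Fix $u\in\Gamma\setminus K$. The loxodromics of $uKu^{-1}$ have infinitely many different axes, while those of $K\cap uKu^{-1}$ have at most one. So there is a loxodromic $h\in uKu^{-1}$ with no nontrivial power in $K$. The stabilizer in $\Gamma$ of the axis of $h$ is cyclic, and therefore meets $K$ trivially. Parameterize this axis by arclength as $\alpha:\R\to\BH^n$, with $h\alpha(s)=\alpha(s+\lambda)$ and $\lambda>0$. The exit will follow $\alpha$, with occasional detours.

\medskip
\noindent\textit{Step 1. For each $r$ and all sufficiently large $s$, the elements of $K$ that move $\alpha(s)$ at most $r$ generate an elementary group.}

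Suppose that this fails along a sequence $s_j\to\infty$, and let $A_j\subseteq K$ be the corresponding sets of elements. Choose integers $m_j$ with $s_j-m_j\lambda\in[0,\lambda]$. Every element of $h^{-m_j}A_jh^{m_j}$ lies in $\Gamma$ and moves some point of $\alpha([0,\lambda])$ at most $r$. There are only finitely many such elements. Hence $h^{-m_i}A_ih^{m_i}=h^{-m_j}A_jh^{m_j}$ for some $i,j$ with $m_i\neq m_j$. Writing $m=m_i-m_j$, we get $A_i\subseteq K\cap h^mKh^{-m}$. This intersection is then nonelementary, so $h^m\in K$, contrary to the choice of $h$.

\medskip
\noindent\textit{Step 2. For each $R$ there is a path $c_R$ on which $\delta_K>R$. It is obtained from a tail of $\alpha$ by replacing some segments, of bounded length and separated by gaps tending to infinity, with detours.}

Call $s$ \textit{bad} if $\delta_K(\alpha(s))\leq R$. The bad parameters form a closed set. If it is bounded above, a tail of $\alpha$ will do, so assume it is not. For each bad $s$, choose a nontrivial element of $K$ moving $\alpha(s)$ at most $R$, and let $E_s$ be the maximal elementary subgroup of $\Gamma$ containing it. Since $E_s$ meets $K$ nontrivially, it is not the stabilizer of $\alpha$.

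Conjugating by a power of $h$ brings $s$ into $[0,\lambda]$, and only finitely many groups $E$ arise for such $s$. For each of them fix a closed tube or horoball containing $\{\delta_E\leq R\}$. It has no ideal point in common with $\alpha$, so it meets $\alpha$ in a compact set. Its complement is path connected, because $n\geq3$. Consequently there are constants $L\leq L'$ such that for every bad $s$:
\begin{enumerate}[(i)]
\item $\delta_{E_s}(\alpha(s'))>R$ whenever $|s'-s|\geq L$, and
\item $\delta_{E_s}>R$ on some path $\beta_s$ from $\alpha(s-L)$ to $\alpha(s+L)$ that stays within $L'$ of $\alpha(s)$.
\end{enumerate}

Now fix any $r\geq L'$. An element of $K$ that moves a point within $r$ of $\alpha(s)$ by at most $R$ moves $\alpha(s)$ by at most $R+2r$. If $s$ is bad and sufficiently large, Step 1 shows that every such element lies in $E_s$. By (i) and (ii), it follows that $\delta_K>R$ on $\beta_s$, and that no $s'$ with $L\leq|s'-s|\leq r$ is bad.

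Start with a large bad $s_1$, and let $s_{j+1}$ be the least bad parameter that is at least $s_j+L$. Since $r$ was arbitrary, $s_{j+1}-s_j\to\infty$. Replacing each segment $\alpha([s_j-L,s_j+L])$ by $\beta_{s_j}$, for all large $j$, gives $c_R$.

\medskip
\noindent\textit{Step 3.} The segments removed for $R$ and for $R+1$ have bounded length and gaps tending to infinity. So $c_R$ and $c_{R+1}$ have common points arbitrarily far along $\alpha$. Follow $c_1$ to a common point with $c_2$, then follow $c_2$ to a later common point with $c_3$, and so on. The result is an exit for $K$.
\end{proof}

\subsection{Nonprincipal paths}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose that some track is not defined on all of $[0,1]$. After passing to a subinterval and possibly reversing time, we may assume that it is defined at $0$ but not at $1$. The survivors then form a proper subgroup $K$ of $\Gamma_0$. By Lemma~\ref{lem-malnormal} and Proposition~\ref{prop-exit}, the group $K$ has an exit, so it is principal. By Lemma~\ref{lem-join}, $\Gamma_0$ is principal too. This contradicts the hypothesis. So every track is defined on $[0,1]$, and $\rho_t(\gamma)=\gamma_t$ satisfies (1).

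Part (2) follows from Lemma~\ref{lem-wandering} and Sullivan's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
The first statement is Theorem~\ref{thmA}(1). For the second, let $(\Gamma_t)$ be a path starting at a rigid nonprincipal group. Then $\rho_t$ is conjugation by an isometry $g_t$. By Lemma~\ref{lem-wandering} the limit set of $\Gamma_0$ is the whole sphere, so $g_t$ is unique. It is locally bounded by Lemma~\ref{lem-conj}, and hence continuous in $t$. Since $g_0=1$, each $g_t$ preserves orientation, and the path stays in one leaf.
\end{proof}

\section{Path components}\label{sec-comps}

From now on $n=3$.

\subsection{Rigid acylindrical groups}

Call a Kleinian group \textbf{acylindrical} if it has no parabolics and is the union of subgroups $H_1\leq H_2\leq\cdots$, each isomorphic to the fundamental group of a block. For rigid groups of this kind we can decide between the two alternatives in Corollary~\ref{corB}.

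\begin{prop}\label{prop-criterion}
Let $\Gamma$ be rigid and acylindrical. If $\Gamma$ has an exit, it is principal. Otherwise its path component is its leaf.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-wandering} and Corollary~\ref{corB}, we only need to show that if $\Gamma$ is principal then it has an exit. Take a path from $\Gamma_0=\Gamma$ to $\Gamma_1=\{1\}$. By Lemma~\ref{lem-subpath} we may discard the tracks not defined at $0$. Since $H_1$ is finitely generated, the lifetimes of its elements intersect in an interval $[0,\tau)$ with $0<\tau\leq1$.

We claim that every track is defined on $[0,\tau)$. If not, then for some $m$ the lifetimes of the elements of $H_m$ intersect in $[0,\tau')$ with $\tau'<\tau$. Let $t_j$ increase to $\tau'$. By (B1), after passing to a subsequence, there are $g_j\in G$ such that $g_j^{-1}\gamma_{t_j}g_j$ is bounded for each $\gamma\in H_m$. Lemma~\ref{lem-conj}, applied to the image of $H_1$ at time $\tau'$, shows that $g_j$ is bounded. Hence no generator of $H_m$ diverges as $t\to\tau'$. This contradicts Lemma~\ref{lem-tracks} and proves the claim.

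By rigidity, for $t<\tau$ there is an isometry $g_t$ with $\gamma_t=g_t^{-1}\gamma g_t$ for all $\gamma\in\Gamma$. It is unique, because the limit set of $\Gamma$ is not contained in a circle, and so it is continuous in $t$ by Lemma~\ref{lem-conj}. Some track diverges as $t\to\tau$, so $g_t$ diverges. Every element of $\Gamma_\tau$ comes from $\Gamma$, so Lemma~\ref{lem-conj} implies that $\Gamma_\tau$ is elementary.

Suppose that a nontrivial $\gamma\in\Gamma$ has a track defined at $\tau$. Then $\gamma$ moves $g_tO$ a bounded distance, so $g_tO$ stays a bounded distance from the axis of $\gamma$. Thus there are integers $k(t)$ with $\gamma^{k(t)}g_t$ bounded. It follows that $\Gamma_\tau=\lim g_t^{-1}\Gamma g_t$ is conjugate to $\Gamma$, which is impossible since $\Gamma_\tau$ is elementary. Therefore $\Gamma_\tau=\{1\}$, and $\delta_\Gamma(g_tO)=\delta_{\Gamma_t}(O)\to\infty$. So $t\mapsto g_tO$ is an exit.
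\end{proof}

\subsection{Trees of blocks}

Take an infinite rooted tree and assign a block $B_v$ to each vertex $v$, so that the edges at $v$ correspond bijectively to the components of $\partial B_v$. Glue the blocks along the edges by isometries. We always assume that distinct boundary components of each block are at least a fixed distance $w>0$ apart. The result is a complete orientable hyperbolic manifold $M=\BH^3/\Gamma$ of infinite volume, which we call a \textbf{tree of blocks}.

Let $X_m$ be the union of the blocks at tree distance at most $m$ from the root. It is itself a block. The groups $H_m=\pi_1X_m$ exhaust $\Gamma$, so $\Gamma$ is acylindrical. Let $c(m)$ and $D(m)$ be the maxima of the constants $c_B$ and $D_B$ of (B3) over the blocks $B_v\subseteq X_m$.

\begin{prop}\label{prop-rigid}
If $\liminf_{m\to\infty}c(m)^{m/2}D(m)=0$, then $M$ is rigid. In particular, this holds if all the blocks are isometric.
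\end{prop}

\begin{proof}
Let $\rho$ be a discrete and faithful representation of $\Gamma$. We first show that each $\rho(H_m)$ is convex cocompact.

The closed geodesic representing a nontrivial element of $H_m$ lies in $X_m$, which is disjoint from the totally geodesic surface $\partial X_{m+1}$. So no such element is conjugate in $H_{m+1}$ into a boundary subgroup of $X_{m+1}$. On the other hand, by the relative core theorem \cite{McC} and (B2), every element of $H_{m+1}$ with parabolic image is conjugate into a boundary subgroup. The same is true of the elements carried by an end of the noncuspidal part of $\BH^3/\rho(H_{m+1})$. Hence $\rho(H_m)$ has no parabolics. If it were geometrically infinite, then by tameness \cite{Agol04,CG} and the covering theorem \cite{Can}, an end of its quotient would finitely cover one of those ends. This is also excluded.

By (B2), $\rho|_{H_m}$ is induced by a quasiconformal map $f_m$. The maps $f_m$ and $f_{m+1}$ agree on the limit set of $H_m$, so they send each component of its complement to the same disk, with the same boundary values. Therefore they both preserve or both reverse orientation. After conjugating $\rho$ by a reflection if necessary, every $f_m$ preserves orientation.

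Let $x_v\in\TT(\partial B_v)$ be the conformal boundary of $\rho(\pi_1B_v)$, and let $x_v^0$ be that of $\pi_1B_v$ itself. Suppose that $B_v$ and $B_{v'}$ are glued along $\Sigma$. Of the two disks invariant under $\pi_1\Sigma$, the one on the side of $B_{v'}$ is a component of the domain of discontinuity of $\pi_1B_v$. Applying $f_m$ for large $m$, we see that the $\Sigma$-coordinate of $x_v$ equals the $\Sigma$-coordinate of $\sigma_{B_{v'}}(x_{v'})$. The same relation holds for the points $x_v^0$. With $d_v=d(x_v,x_v^0)$, fact (B3) gives
\[d_v\leq\max_{v'\text{ adjacent to }v}\ \min\{c_{B_{v'}}d_{v'},\,D_{B_{v'}}\}.\]
If $v$ is at distance $j$ from the root and $m\geq2j+2$, iterating yields
\[d_v\leq c(m)^{m-j-1}D(m)\leq c(m)^{m/2}D(m).\]
So $d_v=0$, and $\rho$ restricts on each $\pi_1B_v$ to conjugation by an element of $G$. For adjacent blocks these elements coincide, since $\pi_1\Sigma$ has trivial centralizer in $G$. Thus $\rho$ is a conjugation.
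\end{proof}

\subsection{The generic path component}

\begin{lemma}\label{lem-models}
There is a constant $R_0$ for which the following framed manifolds are dense in $\HH_\infty$: trees of blocks whose blocks are all isometric to one another, and which have $\delta<R_0$ on every gluing surface.
\end{lemma}

\begin{proof}
We first construct one auxiliary manifold $Q$. Take a block with at least three boundary components, and declare a pants decomposition of one of them to be the parabolic locus. This pared manifold is acylindrical. By Thurston's hyperbolization theorem (see \cite{Kap}) it has a finite volume structure with totally geodesic boundary. The boundary consists of an even number of thrice punctured spheres and a closed surface $S$ with at least two components. Glue all but two of the punctured spheres in pairs by orientation reversing isometries, and call the result $Q$. Gluings of this kind are complete, as explained in \cite[Section 3.2]{Z1}. Choose $R_0$ so that, for any hyperbolic metric on $S$, every point lies on an essential loop of length less than $R_0$.

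Fix a point of $\HH_\infty$ and a radius $R$. By \cite[Section 3.2]{Z1}, which builds on \cite{FPS}, the point is approximated by geometrically finite framed manifolds $N$ with two properties: $\CC(N)$ contains the $R$-ball about the basepoint, and $\partial\CC(N)$ is a nonempty union of totally geodesic thrice punctured spheres. Their number is even. Glue two of them to $Q$ and the others to each other in pairs. This gives a finite volume manifold $B^\circ$ with closed totally geodesic boundary $S$.

Apply Thurston's Dehn surgery theorem to the double of $B^\circ$, using the same long slopes on the two halves. The halves of the filled manifolds are blocks $B$, with boundary homeomorphic to $S$, that converge geometrically to $B^\circ$. Starting from such a $B$, attach a mirror copy along each free boundary component, and repeat indefinitely. Since $\partial B$ is disconnected, this produces a tree of blocks. It contains an almost isometric copy of the given ball, and $\delta<R_0$ on its gluing surfaces.
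\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix a metric $d_G$ on $G$, and write $\Gamma[m]$ for the finite set of elements of $\Gamma$ that move $O$ at most $m$. Let $U_m$ be the set of infinite covolume groups $\Gamma$ with the following properties.
\begin{enumerate}[(a)]
\item $\Gamma[m]$ lies in a convex cocompact subgroup of $\Gamma$ that is isomorphic to the fundamental group of a block.
\item Every discrete and faithful representation of $\Gamma$ is conjugate in $\Isom(\BH^3)$ to a representation $\rho$ with $d_G(\rho(\gamma),\gamma)<1/m$ for all $\gamma\in\Gamma[m]$.
\item The $m$-ball about the basepoint of $\BH^3/\Gamma$ lies in a compact set on whose frontier $\delta_\Gamma<R_0$.
\end{enumerate}

We claim that each group $\Gamma^*$ given by Lemma~\ref{lem-models} is an interior point of $U_m$. Let $H_j=\pi_1X_j$ be its exhaustion. For some $j$ we have $\Gamma^*[m]\subseteq H_j$, and every discrete and faithful representation of $H_j$ is conjugate to one within $1/2m$ of the inclusion on $\Gamma^*[m]$. Indeed, suppose that there were counterexamples for all large $j$. By (B1), Lemma~\ref{lem-conj} and a diagonal argument, a subsequence of them would converge after conjugation to a representation of $\Gamma^*$ that is discrete and faithful on each $H_j$. The limit is discrete, since its two-generator subgroups are \cite{Jor}. By Proposition~\ref{prop-rigid} it is conjugate to the inclusion, a contradiction.

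Fix such a $j$. If $\Gamma$ is close to $\Gamma^*$, send each generator of $H_j$ to the unique nearby element of $\Gamma$. The finitely many relators go to elements of $\Gamma$ near $1$, which are trivial. So we obtain a homomorphism $\phi:H_j\to\Gamma$ close to the inclusion, with $\Gamma[m]\subseteq\phi(\Gamma^*[m])$. By Marden's stability theorem \cite{Mar}, $\phi$ is faithful with convex cocompact image. This gives (a). Precomposing representations of $\Gamma$ with $\phi$ gives (b). For (c), choose $X_i$ containing the $(m+1)$-ball and take its image under an almost isometric embedding into $\BH^3/\Gamma$. This proves the claim.

By Lemma~\ref{lem-models}, the set $\bigcap_mU_m$ is therefore comeager. Let $\Gamma$ belong to it. By (a), $\Gamma$ is acylindrical. By (b), any discrete and faithful representation has conjugates converging to the inclusion. The conjugating isometries are bounded by Lemma~\ref{lem-conj}, so $\Gamma$ is rigid. By (c), a path in $\BH^3/\Gamma$ on which $\delta_\Gamma>R_0$ stays in a compact set, so $\Gamma$ has no exit. Proposition~\ref{prop-criterion} shows that the path component of $\Gamma$ is its leaf.

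For each nonempty open set $V\subseteq\HH_\infty$, the union of the leaves meeting $V$ is open. It is dense because $\HH_\infty$ has a dense leaf \cite{Z1}. Letting $V$ range over a countable basis, we find that the points with dense leaf are also comeager. This proves the first assertion.

A path component that misses this comeager set is meager. One that meets it is a nonprincipal leaf. Such a leaf is a countable union of compact sets, each of which is nowhere dense because the principal component is dense \cite{Z1}. So every path component is meager. Lying in the same path component is an analytic relation, since the space of paths is Polish. It is therefore meager by the Kuratowski--Ulam theorem, and Mycielski's theorem gives a Cantor set of pairwise inequivalent points \cite{Kec}. Finally, a locally connected Polish space is locally path connected. So a nonempty locally connected open set would give a path component with nonempty interior, which is impossible.
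\end{proof}

\subsection{The principal component is not Borel}

Call a block \textbf{$k$-thick} if its closed geodesics have length at least $k$, and so do its essential arcs with both endpoints on the same boundary component. This property passes to finite covers.

Every block has a $k$-thick finite cover. To see this, note that only finitely many closed geodesics and orthogeodesics are shorter than $k$. If one of these orthogeodesics lifts to an arc from a boundary plane $\Pi$ to a translate $g\Pi$, then $g$ is not in the stabilizer $P$ of $\Pi$. By (B4) there is a normal subgroup $H'$ of finite index that contains none of the short closed geodesics and has $g\notin H'P$ for each such pair. The corresponding cover is $k$-thick.

\begin{lemma}\label{lem-Bk}
There are closed hyperbolic surfaces $\Sigma_k$ and $k$-thick blocks $B_k$, for $k\geq1$, such that $\partial B_k$ has three distinct components isometric to $\Sigma_k$, $\Sigma_k$ and $\Sigma_{k+1}$. All the $B_k$ are finite covers of one block.
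\end{lemma}

\begin{proof}
Choose a tower of finite covers $\cdots\to W_2\to W_1$ of blocks, with $W_k$ being $k$-thick. Choose boundary components $\Sigma_k\subseteq\partial W_k$ with $\Sigma_{k+1}$ covering $\Sigma_k$.

Fix $k$. Take three lifts $\Pi_1,\Pi_2,\Pi_3$ of $\Sigma_k$ to the universal cover of $W_k$, very far from $O$ and near three distinct limit points. Let $P_1$ and $P_2$ be the stabilizers of $\Pi_1$ and $\Pi_2$. Let $P_3$ be a subgroup of the stabilizer of $\Pi_3$ with quotient $\Sigma_{k+1}$. There are disjoint half-spaces $V_i\supseteq\Pi_i$ whose complements are very far from $\Pi_i$. The projection of $\BH^3\setminus V_i$ to $\Pi_i$ is then so small that every nontrivial element of $P_i$ moves $\BH^3\setminus V_i$ into $V_i$. By ping-pong, $\langle P_1,P_2,P_3\rangle$ is a free product, under which the planes $\Pi_i$ are inequivalent and have stabilizers $P_i$.

The corresponding cover of $W_k$ thus has three distinct compact boundary components of the required types. By (B4), they embed disjointly in a finite cover $B_k$ of $W_k$.
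\end{proof}

Name these three boundary components of $B_k$ the \textit{entrance}, the \textit{$0$-port} and the \textit{$1$-port}, in the order listed. Fix once and for all isometries from the $0$-port of $B_k$ to the entrance of $B_k$, and from the $1$-port of $B_k$ to the entrance of $B_{k+1}$. Since all the $B_k$ cover one block, a single constant $w>0$ bounds the distances between their boundary components from below.

\begin{proof}[Proof of Theorem~\ref{thmD}]
The principal component is the image, under evaluation at $1$, of the Polish space of paths starting at $\{1\}$. So it is analytic. Among the nonempty trees $T$ on $\N$, those with an infinite branch form a complete analytic set \cite[Section 27.A]{Kec}. We construct a continuous map $T\mapsto M_T\in\HH_\infty$ such that $M_T$ is principal exactly when $T$ has an infinite branch.

Let $c_j$ and $D_j$ be the maxima of the constants in (B3) over $B_1,\dots,B_j$. Choose increasing integers $m_j$ with $c_j^{m_j/2}D_j<1/j$. Given $T$, let $T^*$ be the set of binary words
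\[0^{m_1+n_1}\,1\,0^{m_2+n_2}\,1\cdots0^{m_j+n_j}\,1\,0^{i},\qquad (n_1,\dots,n_j)\in T,\quad j\geq0,\quad i\geq0.\]
This is a binary tree. It has a branch containing infinitely many $1$s if and only if $T$ has an infinite branch.

To each word $v\in T^*$ assign a copy of $B_k$, where $k-1$ is the number of $1$s in $v$. Whenever $vi\in T^*$ with $i\in\{0,1\}$, glue the $i$-port of the block at $v$ to the entrance of the block at $vi$. Along each remaining free boundary component attach a mirror copy of the adjacent block, and repeat this last operation indefinitely. Let $M_T$ be the resulting tree of blocks, oriented and framed in a fixed way in the root block. We say that a copy of $B_k$ has \textit{level} $k$. Levels of adjacent blocks differ by at most one.

Any ball about the basepoint of $M_T$ depends on only finitely many nodes of $T$, so $T\mapsto M_T$ is continuous. The blocks within tree distance $m_j$ of the root have level at most $j$, so $M_T$ is rigid by Proposition~\ref{prop-rigid}. By Proposition~\ref{prop-criterion}, it remains to show that $M_T$ has an exit if and only if $T^*$ has a branch with infinitely many $1$s.

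Suppose that $M_T$ has an exit. It eventually leaves every compact set, so it determines a ray in the tree of blocks, and it visits the blocks of that ray at times tending to infinity. On blocks of a fixed level, $\delta$ is uniformly bounded. Hence the levels along the ray tend to infinity. The level is constant once a ray leaves $T^*$, so this ray is a branch of $T^*$ with infinitely many $1$s.

Conversely, suppose that $T^*$ has such a branch. Let $y$ lie in a block of level $k$, and let $r=\delta(y)$. An essential loop of length $r$ at $y$ lies in the union $X$ of the blocks within tree distance $r/w+1$ of that block. All of these have level at least $k-r/w-1$. Since $X$ is locally convex, it contains a closed geodesic of length at most $r$. If this geodesic lies in one block, its length is at least the level of that block. Otherwise it crosses the gluing surfaces transversally and visits a finite subtree of blocks. In a terminal block of that subtree it contains an essential arc from one boundary component to itself, and the length of this arc is at least the level of the block. In both cases
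\[r\geq k-r/w-1.\]
So $\delta$ tends to infinity along any path that runs out through the blocks of the branch, and such a path is an exit.

Thus the principal component is complete analytic, and hence not Borel. Since the fibers of a Borel map to a Polish space are Borel sets, the last assertion follows.
\end{proof}

\end{document}
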